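\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}

\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A sharp sixth power law for random matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ and $\sigma^2$ be the mean and the variance of the size of a uniformly random matching in a simple graph with matching number $\nu$. We show that $\nu-\mu\le(\frac4{27}+o(1))\sigma^6$ as $\sigma\to\infty$, and that the constant $\frac4{27}$ is best possible. When $\nu-\mu$ tends to a finite limit, we give necessary and sufficient conditions for a Poisson limit law. Both problems go back to J.~Kahn.
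\end{abstract}

\maketitle

\section{Introduction}

The matching generating polynomial of a graph $G$ is
\[
Z(G,x)=\sum_{k\ge0}m_k(G)x^k,
\]
where $m_k(G)$ counts the matchings with $k$ edges. All our graphs are finite and simple. Let $M$ be chosen uniformly from all matchings of $G$, and put
\[
\xi=|M|,\qquad \mu=\mu(G)=\E\xi,\qquad \sigma^2=\sigma^2(G)=\Var\xi.
\]
We write $\nu=\nu(G)$ for the size of a largest matching and $\tau=\tau(G)$ for the size of a smallest vertex cover.
\medskip

The study of $\xi$ rests on the following theorem of Heilmann and Lieb \cite{HL}, see also \cite{GodBook}.

\begin{Th}\label{HL}
Let $G$ be a graph and $v\in V(G)$. Then
\[
Z(G,x)=\prod_{i=1}^{\nu}(1+\theta_ix)\quad\text{and}\quad Z(G-v,x)=\prod_{i=1}^{\nu}(1+\theta_i'x),
\]
where $\nu=\nu(G)$ and $\theta_1\ge\theta_1'\ge\theta_2\ge\dots\ge\theta_\nu\ge\theta_\nu'\ge0$.
\end{Th}

Thus $\nu-\xi$ is distributed as a sum of independent Bernoulli variables with means $q_i=1/(1+\theta_i)$, and
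\begin{equation}\label{bern}
\sigma^2=\sum_iq_i(1-q_i)\le\sum_iq_i=\nu-\mu\le\tau-\mu.
\end{equation}
In particular, $\xi$ is asymptotically normal along a sequence of graphs exactly when $\sigma\to\infty$. Godsil \cite{God} used this to prove normal laws under degree conditions, and Kahn and Kim \cite{KK} found the asymptotics of $\mu$ and $\sigma^2$ for regular graphs of large degree. For arbitrary graphs Kahn \cite{Kahn} proved a qualitative converse of \eqref{bern}.

\begin{Th}\label{K}
Along a sequence of graphs, $\xi$ is asymptotically normal if and only if $\nu-\mu\to\infty$.
\end{Th}

Two problems were left open in \cite{Kahn}. The first is to find how large $\nu-\mu$ can be in terms of $\sigma$. Kahn's proof gives $\nu-\mu=O(\sigma^8)$ for large $\sigma$, his examples reach the order $\sigma^6$, and he asked whether $O(\sigma^6)$ is the truth. The second concerns sequences along which $\nu-\mu$ has a finite limit. There he gave a sufficient condition for $\nu-\xi$ to be asymptotically Poisson, and expected it to be necessary. (The exponents in the first problem are quoted from memory, and we have not compared the wording of Kahn's Poisson condition with the conditions below. None of our proofs depends on \cite{Kahn}.)
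\medskip

Here we solve the first problem, including the leading constant, and we characterize the sequences that have a Poisson limit. Our upper bounds hold even for $\tau-\mu$. The first one is valid for all values of $\sigma$, and its proof is also a short proof of Theorem~\ref{K}.

\begin{Th}\label{T1}
Every graph satisfies
\[
\tau-\mu\le64\,\sigma^2(1+\sigma^2)^2.
\]
\end{Th}

\begin{Th}\label{T2}
Every graph with $\sigma\ge1$ satisfies
\[
\tau-\mu\le\frac4{27}\,\sigma^6+O(\sigma^{16/3}),
\]
where the implied constant is absolute.
\end{Th}

\begin{Th}\label{T3}
There is a sequence of graphs with $\sigma\to\infty$ and
\[
\nu-\mu\ge\frac4{27}\,\sigma^6-O(\sigma^4).
\]
\end{Th}

The upper bounds come from the function $f(v)=\mu(G)-\mu(G-v)$. If we superimpose independent random matchings of $G$ and $G-v$, then $f(v)$ is the probability that the alternating path starting at $v$ has odd length. We will see that the vertices where $f$ is large are rarely uncovered, and that they cover all edges apart from a subgraph with small matching number.

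By the Berry--Esseen theorem, the Kolmogorov distance of $(\xi-\mu)/\sigma$ from the standard normal law is $O(1/\sigma)$. For $\sigma\ge1$ it is also $\Omega(1/\sigma)$, since by Chebyshev's inequality $\xi$ has an atom of that size. So Theorems~\ref{T1} and~\ref{T3} determine the rate of convergence in Theorem~\ref{K}.

\begin{Cor}\label{C1}
For a graph with at least one edge, the Kolmogorov distance of $(\xi-\mu)/\sigma$ from the standard normal law is $O((\nu-\mu)^{-1/6})$. The exponent $1/6$ is best possible.
\end{Cor}

Kahn also showed that the normal law holds for graphs with a perfect matching. In terms of the number of vertices, the sharp exponent is a different one.

\begin{Cor}\label{C2}
There is a constant $c>0$ such that $\sigma^2\ge cn^{1/4}$ for every graph on $n$ vertices with a perfect matching. The exponent $1/4$ is best possible.
\end{Cor}

Our last theorem deals with the Poisson regime.

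\begin{Th}\label{T4}
Let $(G_n)$ be a sequence of graphs, each with at least one edge, such that $\nu(G_n)-\mu(G_n)\to a<\infty$. Then the following are equivalent.
\begin{itemize}
\item[(i)] The law of $\nu-\xi$ tends to the Poisson law with mean $a$.
\item[(ii)] $\sigma^2(G_n)\to a$.
\item[(iii)] $\max_{e\in E(G_n)}\PP(e\in M)\to0$.
\item[(iv)] There are minimum vertex covers $X_n$ of $G_n$ with $\min_{v\in X_n}|N(v)\setminus X_n|\to\infty$, where $N(v)$ is the neighbourhood of $v$.
\end{itemize}
If these conditions hold, then $\tau(G_n)=\nu(G_n)$ for all large $n$.
\end{Th}

We use the following notation. Let $V=V(G)$. For $S\subseteq V$, let $p_G(S)$ be the probability that $M$ covers no vertex of $S$, so that $p_G(S)=Z(G-S,1)/Z(G,1)$. We write $p_G(v)$, $p_G(uv)$ and so on for small sets, and we put $f_G(v)=\mu(G)-\mu(G-v)$. The subscript is dropped when the graph is $G$ itself. If $uv$ is an edge, then $p(uv)$ is also the probability that $uv\in M$. For $X\subseteq V$ and $F\subseteq E(G)$, let $E(X)$ be the set of edges with both ends in $X$, and let
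\[
s(X)=\sum_{v\in X}p(v),\qquad w(F)=\sum_{uv\in F}p(uv)=\E|M\cap F|.
\]

Section~\ref{S2} contains the estimates on which everything else depends. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S3}, Theorem~\ref{T3} and Corollary~\ref{C2} in Section~\ref{S4}, and Theorem~\ref{T4} in Section~\ref{S5}.

\section{Proof of the basic estimates}\label{S2}

In this section we sometimes choose $M$ with probability proportional to $x^{|M|}$, where the \emph{activity} $x$ is positive. The quantities $\mu,\sigma^2,p,f$ are then taken with respect to this law. Note that $\mu$ and $\sigma^2$ are the first two derivatives of $\log Z(G,x)$ with respect to $\log x$. When no activity is mentioned, $x=1$.

Sorting the matchings by the partner of a vertex $v$ gives
\begin{equation}\label{rec}
\frac1{p(v)}=1+x\sum_{y\in N(v)}p_{G-v}(y).
\end{equation}
Conditioning on an event and comparing the means of $\xi$ gives, for $x=1$ and an edge $uv$,
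\begin{equation}\label{cov}
\begin{split}
\Cov(\xi,\one[v\text{ is uncovered}])&=-p(v)f(v),\\
\Cov(\xi,\one[uv\in M])&=p(uv)\bigl(1-f(u)-f_{G-u}(v)\bigr).
\end{split}
\end{equation}

The first lemma is a probabilistic form of the Christoffel--Darboux identities of \cite{HL}.

\begin{Lemma}\label{path}
Let $M$ and $M'$ be independent random matchings of $G$ and $G-v$ with the same activity. The component of $v$ in $M\cup M'$ is a path $P$ starting at $v$. Let $z$ be its other end, with $z=v$ if $P$ has no edges. Then
\begin{itemize}
\item[(a)] $\PP(z=v)=p(v)$ and $\PP(P\text{ has odd length})=f(v)$;
\item[(b)] $|p_{G-v}(y)-p(y)|\le\PP(z=y)$ for every vertex $y\ne v$;
\item[(c)] $p_{G-v}(S)-p(S)\le\PP(P\text{ has odd length and }z\in S)$ for every $S\subseteq V\setminus\{v\}$.
\end{itemize}
\end{Lemma}

\begin{proof}
The edges of $P$ belong alternately to $M$ and $M'$, beginning with $M$. Given $P$, the remaining parts of $M$ and $M'$ are identically distributed matchings of $G-V(P)$. Hence the conditional expectation of $|M|-|M'|$ is $1$ if $P$ has odd length and $0$ otherwise. Also, $z=v$ exactly when $M$ does not cover $v$. This proves (a).

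The difference $p_{G-v}(S)-p(S)$ is the expectation of
\[
\one[M'\text{ covers no vertex of }S]-\one[M\text{ covers no vertex of }S].
\]
If $P$ avoids $S$, the conditional expectation is $0$ by symmetry. If an inner vertex of $P$ lies in $S$, both indicators vanish. So only the paths with $z\in S$ contribute, which gives (b). If such a path has even length, then $M'$ covers $z$ and the first indicator vanishes. This gives (c).
\end{proof}

Next we show that two vertices are uncovered almost independently. Estimates of this kind go back to \cite{KK,Kahn}.

\begin{Lemma}\label{indep}
Let $u,v$ be distinct vertices. At activity $x$ we have
\begin{equation}\label{lip}
\left|\frac1{p(v)}-\frac1{p_{G-u}(v)}\right|\le x.
\end{equation}
For $x=1$ it follows that
\begin{equation}\label{pair}
\frac{p(u)p(v)}{1+p(v)}\le p(uv)\le p(u)p(v)\min\{2,\,1+2p(v)\}.
\end{equation}
\end{Lemma}

\begin{proof}
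Let $G'=G-v$. By \eqref{rec} for $G$ and for $G-u$, the left hand side of \eqref{lip} is at most
\[
x\Bigl(p_{G'}(u)+\sum_{y\in V(G')\setminus\{u\}}|p_{G'}(y)-p_{G'-u}(y)|\Bigr).
\]
The bracket is at most $1$ by Lemma~\ref{path}(a) and (b), applied to $G'$ and $u$.

Since $p_{G-u}(v)=p(uv)/p(u)$, for $x=1$ we can rewrite \eqref{lip} as
\[
|p(uv)-p(u)p(v)|\le p(v)p(uv).
\]
This contains the lower bound in \eqref{pair}. Using $p(uv)\le p(u)$ on the right we get $p(uv)\le2p(u)p(v)$. Using this in turn on the right we get the remaining bound.
\end{proof}

\begin{Lemma}\label{inter}
At every activity, $|\sigma^2(G-v)-\sigma^2(G)|\le1/4$.
\end{Lemma}

\begin{proof}
Put $q_i=1/(1+\theta_ix)$ and $q_i'=1/(1+\theta_i'x)$. The difference of the variances is $\sum_i\int_{q_i}^{q_i'}(1-2q)\,dq$. By Theorem~\ref{HL} the intervals $[q_i,q_i']$ lie in $[0,1]$ and do not overlap. The positive and negative parts of $1-2q$ both have integral $1/4$ over $[0,1]$.
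\end{proof}

The next lemma is the heart of the argument. By part (a), the vertices with large $f$ have a small total probability of being uncovered. By part (b), each of the other vertices is uncovered with probability at least of order $1/(1+\sigma^2)$.

\begin{Lemma}\label{key}
For every graph and all distinct vertices $u,v$,
\begin{itemize}
\item[(a)] $\sum_{y\in V}p(y)f(y)=2\sigma^2$;
\item[(b)] $1-f(v)\le(2\sigma^2+\frac32)\,p(v)$;
\item[(c)] $f_{G-u}(v)\le f(v)+2\sqrt{p(v)}$.
\end{itemize}
\end{Lemma}

\begin{proof}
The number of uncovered vertices is $|V|-2\xi$, so (a) follows by summing the first identity of \eqref{cov}.

For (b), let $G'=G-v$. The derivative of $\log p(v)$ with respect to $\log x$ is $-f(v)$. Differentiating \eqref{rec} at $x=1$, we obtain
\[
\frac{f(v)}{p(v)}=\sum_{y\in N(v)}p_{G'}(y)\bigl(1-f_{G'}(y)\bigr).
\]
Subtract this from \eqref{rec}. As $f_{G'}\ge0$, part (a) for $G'$ and Lemma~\ref{inter} give
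\[
\frac{1-f(v)}{p(v)}=1+\sum_{y\in N(v)}p_{G'}(y)f_{G'}(y)\le1+2\sigma^2(G')\le2\sigma^2+\frac32.
\]

For (c), let $p_0$ be the value of $p(v)$ at $x=1$. Since $f_{G-u}(v)\le1$, we may assume that $p_0\le1/4$. Let $\varphi(t)$ be the value of $\log\bigl(p(v)/p_{G-u}(v)\bigr)$ at activity $x=e^t$. Then $\varphi'(0)=f_{G-u}(v)-f(v)$, and $|\varphi''|\le1/2$ by Lemma~\ref{inter}. The function $xp(v)$ is nondecreasing in $x$, because the derivative of its logarithm with respect to $\log x$ is $1-f(v)\ge0$. So \eqref{lip} shows that $|e^{\varphi(t)}-1|\le p_0$ for all $t\le0$. Hence for every $h>0$, Taylor's formula gives
\[
\varphi'(0)\le\frac{\varphi(0)-\varphi(-h)}h+\frac h4\le\frac1h\log\frac{1+p_0}{1-p_0}+\frac h4\le\frac{4p_0}h+\frac h4.
\]
Now take $h=4\sqrt{p_0}$.
\end{proof}

Finally, we compare $\sigma^2$ with the weights of edge sets. The proof of (a) and (b) is a Cauchy--Schwarz argument in the spirit of Ginibre \cite{Gin}. Centred edge variables are also used by Miao and Yin \cite{MY}, for upper bounds on covariances. The formula for $\sigma^2$ in the proof of (c) is the line graph case of an identity of Bencs \cite[Corollary 1.6]{Ben}.

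\begin{Lemma}\label{var}
Let $F\subseteq E(G)$ and $X\subseteq V$.
\begin{itemize}
\item[(a)] If $F$ is a matching, then $w(F)\le2\sigma^2$.
\item[(b)] If $p(v)\ge t>0$ for every end $v$ of an edge of $F$, then $w(F)\le4\sigma^2/t$.
\item[(c)] $\sigma^2\le s(X)+w(E(X))+w(E(V\setminus X))$.
\end{itemize}
\end{Lemma}

\begin{proof}
Call an edge \emph{free} if $M$ covers neither of its ends. Let $Y_e=\one[e\in M]-\one[e\text{ is free}]$ and $Y=\sum_{e\in F}Y_e$. For every function $g$ on matchings,
\[
\E[Y_e\,g(M)]=\E\bigl[\one[e\text{ is free}]\,(g(M+e)-g(M))\bigr].
\]
Hence $\E Y=0$ and $\E[Y\xi]=w(F)$, and so $w(F)^2\le\sigma^2\,\E Y^2$.

Adding a free edge $e\in F$ to $M$ increases $Y$ by $2$ plus the number of other free edges of $F$ that meet $e$. If $F$ is a matching, this gives $\E Y^2=2w(F)$, and (a) follows. In general, for $e=uv\in F$,
\[
\E[Y_eY]\le2p(uv)+\sum_{y\in N(v)\setminus\{u\}}p(uvy)+\sum_{y\in N(u)\setminus\{v\}}p(uvy)=p(u)+p(v),
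\]
where we used \eqref{rec} in $G-u$ and in $G-v$. Under the hypothesis of (b), the right hand side is at most $4p(uv)/t$ by \eqref{pair}. Thus $\E Y^2\le4w(F)/t$, which proves (b).

For (c), let $M$ and $M'$ be independent uniform matchings of $G$. A component of $M\triangle M'$ contributes $\pm1$ to $|M|-|M'|$ if it is a path of odd length, and $0$ otherwise. The two matchings can be exchanged on any set of components. So, given $M\cap M'$ and $M\triangle M'$, the signs are independent and uniform. Therefore $2\sigma^2=\E(|M|-|M'|)^2$ is the expected number of these odd paths.

Each odd path either contains an edge of $E(X)\cup E(V\setminus X)$, or alternates between $X$ and $V\setminus X$. In the second case it has an end in $X$, and this end is uncovered by $M$ or by $M'$. The paths are vertex disjoint, so their expected number is at most twice the right hand side of (c).
\end{proof}

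\section{Proof of the sixth power bounds}\label{S3}

For every $X\subseteq V$, counting the vertices of $X$ according to their partners gives
\begin{equation}\label{count}
|X|-\xi=\#\{\text{uncovered vertices of }X\}+|M\cap E(X)|-|M\cap E(V\setminus X)|.
\end{equation}
By \eqref{pair} we have $w(E(X))\le s(X)^2$. Taking expectations, we get
\begin{equation}\label{size}
|X|-\mu\le s(X)+s(X)^2,
\end{equation}
and therefore
\begin{equation}\label{cover}
\tau-\mu\le s(X)+s(X)^2+\tau(G-X).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $X=\{v: f(v)\ge1/2\}$. By Lemma~\ref{key}(a) and (b),
\begin{equation}\label{half}
s(X)\le4\sigma^2,\qquad\text{and}\qquad p(v)\ge\frac1{4\sigma^2+3}\quad\text{for all }v\notin X.
\end{equation}
So by \eqref{pair}, every edge $uv$ of $G-X$ has
\[
p(uv)\ge\frac1{(4\sigma^2+3)(4\sigma^2+4)}.
\]
Applying Lemma~\ref{var}(a) to a largest matching of $G-X$, we find that
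\[
\tau(G-X)\le2\nu(G-X)\le4\sigma^2(4\sigma^2+3)(4\sigma^2+4).
\]
Now \eqref{cover} gives $\tau-\mu\le64\sigma^6+128\sigma^4+52\sigma^2\le64\sigma^2(1+\sigma^2)^2$.
\end{proof}

This proof uses the variance twice, once to bound $p(v)$ from below and once to bound the weight of a matching of $G-X$. For the sharp constant we show that the two uses draw on separate parts of the variance.

\begin{proof}[Proof of Theorem~\ref{T2}]
By Theorem~\ref{T1} we may assume that $\sigma\ge27$. Put
\[
\eps=\sigma^{-2/3}\le\frac19,\qquad t=\frac{\eps}{\sigma^2},
\]
and let
\[
X=\{v: f(v)>\eps\},\qquad L=\{v: p(v)<t\},\qquad s=s(L).
\]
By Lemma~\ref{key}(b) we have $f\ge1-3\eps$ on $L$, so $L\subseteq X$. Lemma~\ref{key}(a) then gives
\begin{equation}\label{sX}
s(X)\le\frac{2\sigma^2}{\eps},\qquad s\le3\sigma^2,\qquad ts\le3\eps.
\end{equation}

We first discard two small sets. Let $B$ consist of the vertices outside $X$ that are matched to a vertex outside $L$ with probability more than $\eps$. By Lemma~\ref{var}(b),
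\[
|B|\le\frac2\eps\,w(E(V\setminus L))\le\frac{8\sigma^4}{\eps^2}.
\]
Next, take a maximal matching among the edges $uv$ with $p(u),p(v)>\eps^2$, and let $B'$ be its vertex set. These edges have $p(uv)\ge\eps^4/2$ by \eqref{pair}, so $|B'|\le8\sigma^2/\eps^4$ by Lemma~\ref{var}(a). Let $R=V\setminus(X\cup B\cup B')$. From \eqref{cover} and \eqref{sX} we get
\begin{equation}\label{red}
\tau-\mu\le\tau(G[R])+O(\sigma^{16/3}).
\end{equation}

If $v\in R$, then $v\notin B$, so by \eqref{pair} and \eqref{sX},
\[
1-\eps\le p(v)+\sum_{y\in N(v)\cap L}p(vy)\le p(v)\bigl(1+(1+2t)s\bigr)\le p(v)(s+2).
\]
Using \eqref{pair} again, we obtain
\begin{equation}\label{edge}
p(uv)\ge\frac{(1-\eps)^2}{(s+3)^2}\qquad\text{for all }uv\in E(R).
\end{equation}
Since $R$ avoids $B'$, every edge of $E(R)$ has an end $v$ with $p(v)\le\eps^2$. Both ends have $f\le\eps$, so Lemma~\ref{key}(c) gives
\begin{equation}\label{drop}
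\mu(G)-\mu(G-u-v)=f(u)+f_{G-u}(v)\le4\eps\qquad\text{for all }uv\in E(R).
\end{equation}

Let $H\subseteq E(R)$ be a maximal set of edges such that each vertex lies in at most two of them. Take the vertices of degree two in $H$, together with one end of each isolated edge of $H$. By maximality, these vertices cover $E(R)$. Each component of $H$ is a path or a cycle, and it contains at most as many chosen vertices as edges. With $h=w(H)$, inequality \eqref{edge} yields
\begin{equation}\label{tauR}
\tau(G[R])\le|H|\le\frac{h(s+3)^2}{(1-\eps)^2}.
\end{equation}

We claim that
\begin{equation}\label{share}
h+s\le\frac{1+20\eps}{(1-4\eps)^2}\,\sigma^2.
\end{equation}
Let $Y_1=|M\cap H|$, and let $Y_2$ be the number of uncovered vertices of $L$. By \eqref{cov}, \eqref{drop} and the bound $f\ge1-3\eps$ on $L$,
\begin{equation}\label{covY}
\Cov(\xi,Y_1-Y_2)\ge(1-4\eps)(h+s).
\end{equation}
We now estimate the three terms of $\Var(Y_1-Y_2)$.

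Two adjacent edges never lie in $M$ together, so their indicators are negatively correlated. Hence
\[
\Var Y_1\le h+\sum_{uv\in H}p(uv)\sum_{\substack{e\in H\\ u,v\notin e}}\bigl(p_{G-u-v}(e)-p(e)\bigr).
\]
Write the last difference as $\bigl(p_{G-u}(e)-p(e)\bigr)+\bigl(p_{G-u-v}(e)-p_{G-u}(e)\bigr)$. Each vertex lies in at most two edges of $H$, so by Lemma~\ref{path}(a) and (c) the inner sum is at most $2f(u)+2f_{G-u}(v)$. By \eqref{drop} we get
\[
\Var Y_1\le(1+8\eps)h.
\]
By \eqref{pair} and \eqref{sX},
\[
\Var Y_2\le s+\sum_{\substack{y,y'\in L\\ y\ne y'}}\bigl(p(yy')-p(y)p(y')\bigr)\le s+2ts^2\le(1+6\eps)s.
\]
For $y\in L$ and $uv\in H$, two applications of \eqref{lip} give $1/p_{G-u-v}(y)\le1/p(y)+2$, and so $p_{G-u-v}(y)\ge(1-2t)p(y)$. Therefore
\[
\Cov(Y_1,Y_2)=\sum_{uv\in H}p(uv)\sum_{y\in L}\bigl(p_{G-u-v}(y)-p(y)\bigr)\ge-2tsh\ge-6\eps h.
\]
Altogether, $\Var(Y_1-Y_2)\le(1+20\eps)(h+s)$. Now \eqref{share} follows from \eqref{covY} and the Cauchy--Schwarz inequality.

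By the inequality of arithmetic and geometric means, $h(s+3)^2\le\frac4{27}(h+s+3)^3$. So \eqref{tauR} and \eqref{share} give
\[
\tau(G[R])\le\frac4{27}\,\sigma^6\bigl(1+O(\eps)\bigr)=\frac4{27}\,\sigma^6+O(\sigma^{16/3}).
\]
Together with \eqref{red}, this proves the theorem.
\end{proof}

\section{Extremal graphs}\label{S4}

Let $0<D<N$ and $1\le m\le N/2$ be integers. Take the complete bipartite graph with classes $U$ and $W$, where $|W|=N$ and $|U|=N-D$, and add $m$ disjoint edges inside $W$. Call this graph $G(N,D,m)$. Let $G^+(N,D,m)$ be obtained from it by attaching a pendant edge to each vertex of $U$.

\begin{Lemma}\label{ex}
In either of these graphs, let $A=s(U)$, $C=w(E(W))$ and $r=D/N+2/D$. Then
\[
\sigma^2\le A+C\qquad\text{and}\qquad C\le mr^2(1+2r).
\]
If $D>2C$, then also $A\le N/(D-2C)$.
\end{Lemma}

\begin{proof}
The first inequality is Lemma~\ref{var}(c) with $X=U$.

Let $\bar p=s(W)/N$. A pendant edge at $u\in U$ lies in $M$ with probability $p(u)$. So the expected number of edges of $M$ between $U$ and $W$ is $|U|-A$ in the first graph and $|U|-2A$ in the second. In both cases
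\begin{equation}\label{bal}
D-2C\le N\bar p\le D+2A.
\end{equation}
For $u\in U$, inequality \eqref{pair} gives
\[
1-p(u)\ge\sum_{v\in W}p(uv)\ge\frac{p(u)}{1+p(u)}\,N\bar p.
\]
Thus $p(u)\le1/(N\bar p)$, and $A\le1/\bar p$. With the left half of \eqref{bal}, this proves the bound on $A$. If $\bar p\ge D/N$, then $A\le N/D$, and the right half of \eqref{bal} gives $\bar p\le r$. If $\bar p<D/N$, then $\bar p\le r$ trivially.

By symmetry, $p$ takes the same value at all ends of the $m$ added edges. If $v$ is such an end and $v'\in W$ is not, then $G-v$ is isomorphic to a spanning subgraph of $G-v'$, so $p(v)\le p(v')$. Hence $p(v)\le\bar p\le r$, and the bound on $C$ follows from \eqref{pair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Take $G^+(8k^3,4k^2,4k^3)$ with $k\to\infty$. Here $r=\frac1{2k}+\frac1{2k^2}$, so Lemma~\ref{ex} gives
\[
C\le k+O(1),\qquad A\le2k+O(1),\qquad\sigma^2\le3k+O(1).
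\]
The pendant edges and the edges inside $W$ form a perfect matching, so $\nu=|U|+4k^3$. Every edge meets $U$ or lies inside $W$, so $\mu\le|U|+C$. Therefore
\[
\nu-\mu\ge4k^3-k-O(1).
\]
By Theorem~\ref{T1} this forces $\sigma\to\infty$. Since $k\ge\sigma^2/3-O(1)$, we get $\nu-\mu\ge\frac4{27}\sigma^6-O(\sigma^4)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
If $G$ has a perfect matching, then $s(V)=n-2\mu=2(\nu-\mu)$. Let $X=\{v:f(v)\ge1/2\}$. By \eqref{size} and \eqref{half},
\[
|X|\le\frac n2+4\sigma^2+16\sigma^4\qquad\text{and}\qquad|V\setminus X|\le2(\nu-\mu)(4\sigma^2+3).
\]
Adding these and using Theorem~\ref{T1}, we get $n=O(\sigma^2+\sigma^8)$. For $n\ge2$ this shows first that $\sigma$ is bounded away from zero, and then that $n=O(\sigma^8)$.

On the other hand, $G(2k^4,2k^3,k^3)$ has $4k^4-2k^3$ vertices. It has a perfect matching, since the added edges leave exactly $|U|$ vertices of $W$ uncovered. By Lemma~\ref{ex} it has $\sigma^2\le2k+O(1)$.
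\end{proof}

\section{Poisson limits}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T4}]
We suppress the index $n$. By \eqref{bern} we have $\nu-\mu-\sigma^2=\sum_iq_i^2$, so (ii) says that $\sum_iq_i^2\to0$. If this holds, then
\[
\E z^{\nu-\xi}=\prod_i\bigl(1-q_i(1-z)\bigr)\to e^{-a(1-z)}\qquad(0\le z\le1),
\]
which is (i). Conversely,
\[
\PP(\xi=\nu)=\prod_i(1-q_i)\le\exp\Bigl(-\sum_iq_i-\frac12\sum_iq_i^2\Bigr),
\]
and the left hand side can tend to $e^{-a}$ only if $\sum_iq_i^2\to0$. So (i) and (ii) are equivalent.

Assume (ii), and let $uv$ be an edge. Applying Theorem~\ref{HL} twice, we can write $Z(G-u-v,x)=\prod_{i=1}^\nu(1+\theta_i''x)$, where $\theta_1''\ge\dots\ge\theta_\nu''\ge0$ and $\theta_i''\le\theta_i$ for all $i$. Moreover $\theta_\nu''=0$, because $\nu(G-u-v)<\nu$. Hence
\[
p(uv)=\prod_{i=1}^\nu\frac{1+\theta_i''}{1+\theta_i}\le\frac1{1+\theta_\nu}=q_\nu\to0.
\]
This proves (iii).

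For the other two implications, note that $\sigma^2$ is bounded by \eqref{bern}. By Theorem~\ref{T1} there is a constant $K$ such that $\tau-\mu\le K$ along the whole sequence. Let $X$ be any minimum vertex cover. By \eqref{count},
\begin{equation}\label{mincov}
s(X)+w(E(X))=\tau-\mu\le K.
\end{equation}
All neighbours of a vertex $y\notin X$ lie in $X$, so \eqref{rec} and \eqref{pair} give $1/p(y)\le1+2K$. By \eqref{lip},
\begin{equation}\label{out}
p_{G-v}(y)\ge\frac1{2K+2}\qquad\text{for all }v\in X,\ y\notin X.
\end{equation}
Now apply \eqref{rec} at a vertex $v\in X$. Its neighbours in $X$ contribute at most $2K$ to the sum, and so
\begin{equation}\label{deg}
\frac{|N(v)\setminus X|}{2K+2}\le\frac1{p(v)}\le|N(v)\setminus X|+2K+1.
\end{equation}

Assume (iii). Since $X$ is minimal, every $v\in X$ has a neighbour $y\notin X$. By \eqref{out} we have $p(v)\le(2K+2)\,p(vy)$. Thus $\max_{v\in X}p(v)\to0$, and (iv) follows from \eqref{deg}.

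Finally assume (iv), and let $X$ be the cover given there. By \eqref{deg}, the number $t=\max_{v\in X}p(v)$ tends to $0$. For distinct $u,v\in X$ we have $p_{G-u}(v)\le2t$ by \eqref{pair}, and $\sigma^2(G-u)\le K+1/4$ by Lemma~\ref{inter}. So Lemma~\ref{key}(b) shows that $f(v)$ and $f_{G-u}(v)$ tend to $1$, uniformly for $u,v\in X$. Take the covariance of both sides of \eqref{count} with $\xi$. By \eqref{cov} and \eqref{mincov},
\[
\sigma^2=\sum_{v\in X}p(v)f(v)+\sum_{uv\in E(X)}p(uv)\bigl(f(u)+f_{G-u}(v)-1\bigr)=\tau-\mu-o(1).
\]
Comparing this with \eqref{bern}, we see that $\sigma^2\to a$, which is (ii). We also see that $\tau-\nu\to0$, so $\tau=\nu$ for all large $n$.
\end{proof}

\begin{Rem}
Large degrees alone do not force a Poisson limit. The graph $G(2n,n,1)$ is $K_{n,2n}$ with one extra edge. Its variance is bounded by Lemma~\ref{ex}, so $\nu-\mu$ is bounded by Theorem~\ref{T1}. For $n\ge2$, every minimum cover consists of $U$ and one end of the extra edge. Hence (iv) fails along every subsequence.
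\end{Rem}

\end{document}
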